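\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of dimension-free estimates for discrete maximal functions over Euclidean balls and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hormozi, Niksi\'nski, and Wr\'obel that the discrete Hardy--Littlewood maximal operator over Euclidean balls is bounded on $\ell^p(\Z^d)$, $1<p\le\infty$, uniformly in $d$. The proof yields the bound $C(p/(p-1))^2$. We majorize the ball averages pointwise by discrete Gaussians with a complex parameter, and we control the Gaussians by a martingale read off from Jacobi's triple product. No multiplier is expanded asymptotically, and no earlier dimension-free theorem for balls or Gaussians is used. As a consequence, we obtain dimension-free bounds for the discrete spherical maximal operator in the whole range $d\ge5$, $p>d/(d-2)$.
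\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

Given integers $d\ge1$ and $n\ge0$, let
\[
 \cB_n^d=\{x\in\Z^d:|x|^2\le n\},\qquad \cS_n^d=\{x\in\Z^d:|x|^2=n\}.
\]
For a function $f$ on $\Z^d$ we write
\[
 \cM_n^df(x)=\frac1{|\cB_n^d|}\sum_{y\in\cB_n^d}f(x-y),\qquad
 \cM_*^df=\sup_{n\ge0}|\cM_n^df|.
\]
Every Euclidean ball centered at the origin meets $\Z^d$ in one of the sets $\cB_n^d$, so this supremum accounts for all radii. Let $p'=p/(p-1)$, with $\infty'=1$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}\label{thm:ball}
There is an absolute constant $C$ such that, for all $1<p\le\infty$, $d\ge1$, and $f\in\ell^p(\Z^d)$,
\[
 \|\cM_*^df\|_{\ell^p(\Z^d)}\le C(p')^2\|f\|_{\ell^p(\Z^d)}.
\]
\end{theorem}

With an unspecified constant $C_p$ in place of $C(p')^2$, this is \cite[Theorem~1]{HNW}. The case $p=2$ answers a question of E.~M.~Stein.

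For $d\ge5$ define also
\[
 \cA_n^df(x)=\frac1{|\cS_n^d|}\sum_{y\in\cS_n^d}f(x-y),\qquad
 \cA_*^df=\sup_{n\ge0}|\cA_n^df|.
\]

\begin{theorem}\label{thm:sphere}
For each $1<p\le\infty$ there is a constant $C_p$ such that, for all $d\ge5$ with $p>d/(d-2)$ and all $f\in\ell^p(\Z^d)$,
\[
 \|\cA_*^df\|_{\ell^p(\Z^d)}\le C_p\|f\|_{\ell^p(\Z^d)}.
\]
\end{theorem}

This contains \cite[Theorem~2]{HNW}, which is the case $p\ge2$, and settles the case $p<2$ left aside there.

\subsection{A brief history}

The continuous model for Theorem~\ref{thm:ball} is Stein's dimension-free inequality for balls in $\R^d$; see \cite{SS}. We recall only the discrete results closest to ours. A fuller account is given in \cite{HNW}.

\subsubsection*{Discrete Euclidean balls and Theorem~\ref{thm:ball}}

Bourgain, Mirek, Stein, and Wr\'obel treated dyadic radii for $p\ge2$ in \cite{BMSWballs}. In \cite{BMSWlarge} they treated the range $n\ge Cd^2$ by comparison with the continuous operator. Niksi\'nski and Wr\'obel \cite{NW} covered $n\le d^{1-\varepsilon}$ for $p\ge2$. Mirek, Szarek, and Wr\'obel \cite{MSWgauss} proved dimension-free bounds, for all $p>1$, for the maximal function of the normalized discrete Gaussians.

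The full theorem is due to Hormozi, Niksi\'nski, and Wr\'obel \cite{HNW}, and Jin and Su \cite{JS} give another proof along similar lines. Both papers write the multiplier of $\cM_n^d$ as an integral of theta functions over a circle. They bound most of the circle by estimates for quadratic exponential sums, and expand the contributions of two arcs to arbitrarily high order. Finite differences then turn the terms of the expansion into Gaussian multipliers, and the errors are summed over polynomially many values of $n$. Both papers take the Gaussian theorem of \cite{MSWgauss} and the large-radius theorem of \cite{BMSWlarge} as inputs.

\subsubsection*{Discrete spheres and Theorem~\ref{thm:sphere}}

Magyar, Stein, and Wainger \cite{MaSW} showed that, for fixed $d\ge5$, the operator $\cA_*^d$ is bounded on $\ell^p(\Z^d)$ exactly when $p>d/(d-2)$. The range in Theorem~\ref{thm:sphere} is therefore optimal. The dimension-free bound for $p\ge2$ in \cite{HNW} comes from a second multiplier expansion, combined with an $\ell^2$ estimate for large radii from \cite{MSWsph}.

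\subsection{Our methods and the structure of the paper}

For complex $z$ with $0<|z|<1$, let
\[
 \Theta(z)=\sum_{k\in\Z}z^{k^2},\qquad g_z^d(x)=\Theta(z)^{-d}z^{|x|^2},\qquad \cG_z^df=g_z^d*f.
\]
The function $\Theta$ has no zeros in the unit disk, by \eqref{eq:jacobi} below. The map
\[
 \gamma(u)=\frac1{1+e^{-u}}
\]
sends $\R$ onto $(0,1)$ and the strip $|\Im u|<\pi/2$ into the unit disk. Fix $\delta_0=2^{-10}$, and for $0\le\delta\le\delta_0$ put
\[
 \cG_{*,\delta}^df=\sup_{|\Im u|\le\delta}|\cG_{\gamma(u)}^df|.
\]
Thus $\cG_{*,0}^df=\sup_{0<r<1}|\cG_r^df|$, while for $\delta>0$ the parameter ranges over a thin lens around $(0,1)$. Theorem~\ref{thm:ball} follows at once from two propositions.

\begin{proposition}\label{prop:dom}
There are absolute constants $n_0$ and $C$ such that, for all $d,n\ge n_0$, all $0<\delta\le\delta_0$, and all finitely supported $f\ge0$,
\[
 \cM_n^df(x)\le C\delta^{-1}\cG_{*,\delta}^df(x),\qquad x\in\Z^d.
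\]
\end{proposition}

\begin{proposition}\label{prop:gauss}
There is an absolute constant $C$ such that, for $1<p\le2$, $\delta=\delta_0(p-1)/3$, all $d\ge1$, and all finitely supported $f$,
\[
 \|\cG_{*,\delta}^df\|_p\le Cp'\|f\|_p.
\]
\end{proposition}

Proposition~\ref{prop:dom} rests on positivity: we need a majorant of the ball, not an approximation of it. A real Gaussian is too crude a majorant, because it spreads $|y|^2$ over a range about $\min\{n,d\}^{1/2}$ times wider than the shell that carries most of the ball. We therefore multiply it by a positive function of $|y|^2$ that concentrates on this shell and has compactly supported Fourier transform. The product is a superposition of kernels $(re^{it})^{|y|^2}$ with $|t|$ small. The rest of the circle never appears, so there are no exponential sums, no second arc, no error terms, and no upper restriction on $n$.

For Proposition~\ref{prop:gauss}, we observe that Jacobi's product exhibits $\cG_r^d$ as a lazy random walk run for a random number of steps in each coordinate. These numbers can be coupled so that they increase with $r$. Doob's inequality then gives the maximal inequality of \cite{MSWgauss}, with constant $p'$. A square function and complex interpolation extend it to the lens.

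Several ingredients come from earlier work. The comparison of balls with discrete Gaussians is the idea of \cite{HNW,JS}, and our choice of $r$ is that of \cite{MO,JS}. Jacobi's product is used in \cite[Section~2.6]{HNW} to bound theta quotients at complex arguments; Lemma~\ref{lem:complex} is a variant of that bound with a shorter proof. The product also has a known probabilistic reading, as a decomposition of the discrete Gaussian into Bernoulli variables; compare \cite{Kemp}. Lemma~\ref{lem:rota} is a case of Rota's theorem \cite{Rota}. The passage to complex parameters follows the treatment of semigroups by Stein \cite{SteinTopics} and Cowling \cite{Cowling}. Majorants with compactly supported Fourier transform are the device behind Esseen's concentration inequality \cite{Esseen}. Our argument does not recover the multiplier approximations of \cite{HNW,JS}.

Section~\ref{sec:balls} proves Theorem~\ref{thm:ball}. It quotes only classical results: Jacobi's product, Doob's inequality, the Berry--Esseen theorem, interpolation theorems, and the maximal theorem in a fixed dimension. Section~\ref{sec:spheres} deduces Theorem~\ref{thm:sphere} from Theorem~\ref{thm:ball} and the theorem of \cite{MaSW} in a single dimension. Reduction to one fixed dimension is in the spirit of Stein's proof for continuous balls \cite{SS}.

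\subsection{Notation}

\begin{enumerate}
\item We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Subscripts indicate any other dependence of the constants.
\item The norm of $\ell^p(\Z^d)$ is $\|\cdot\|_p$, and $\widehat f(\xi)=\sum_xf(x)e^{2\pi ix\cdot\xi}$ for $\xi\in\T^d=\R^d/\Z^d$.
\item The letter $r$ denotes a number in $(0,1)$, and $\rho=1-r$.
\item In Section~\ref{sec:balls} we drop the superscript $d$, and $f$ is finitely supported.
\end{enumerate}

\section{Discrete Euclidean balls}\label{sec:balls}

\subsection{Proof of Theorem~\ref{thm:ball}, assuming Propositions~\ref{prop:dom} and \ref{prop:gauss}}

By monotone convergence it suffices to consider finitely supported $f\ge0$. Interpolation with the trivial $\ell^\infty$ bound reduces the theorem to $1<p\le2$.

In each fixed dimension $\cM_*$ is of weak type $(1,1)$, by the Vitali covering lemma. Hence $\|\cM_*f\|_p\lesssim_dp'\|f\|_p$, which handles $d<n_0$. For $d\ge n_0$, Proposition~\ref{prop:dom} with $\delta=\delta_0(p-1)/3$ gives
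\[
 \cM_*f\lesssim\sum_{n<n_0}\cM_nf+p'\,\cG_{*,\delta}f.
\]
Each $\cM_n$ is a contraction on $\ell^p$, and Proposition~\ref{prop:gauss} bounds the last term. \qed

\subsection{The product formula and Gaussians at real arguments}

Jacobi's triple product \cite[\S21.3]{WW} states that, for $|z|<1$ and $\theta\in\R$,
\begin{equation}\label{eq:jacobi}
 \sum_{k\in\Z}z^{k^2}e^{2\pi ik\theta}
 =\prod_{\ell\ge1}(1-z^{2\ell})\bigl(1+2z^{2\ell-1}\cos(2\pi\theta)+z^{4\ell-2}\bigr).
\end{equation}
Dividing by the case $\theta=0$, we get
\begin{equation}\label{eq:product}
 \widehat{g_z}(\xi)=\prod_{j=1}^d\prod_{\ell\ge1}\bigl(1-\omega_\ell(z)\sin^2(\pi\xi_j)\bigr),
 \qquad \omega_\ell(z)=\frac{4z^{2\ell-1}}{(1+z^{2\ell-1})^2}.
\end{equation}
On $(0,1)$ each $\omega_\ell$ is increasing, and
\begin{equation}\label{eq:omega}
 r^{2\ell-1}\le\omega_\ell(r)\le\min\{1,4r^{2\ell-1}\}.
\end{equation}

For a measure $\nu$ on $\Z^d$, let $\tilde\nu(x)=\nu(-x)$. We include the proof of the case of Rota's theorem that we need.

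\begin{lemma}\label{lem:rota}
Let $Z_1,\dots,Z_J$ be independent random vectors in $\Z^d$, each taking finitely many values, and let $\nu_k$ be the law of $Z_1+\dots+Z_k$. Then, for $1<p<\infty$,
\[
 \Bigl\|\max_{k\le J}|\tilde\nu_k*\nu_k*f|\Bigr\|_p\le p'\|f\|_p.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the underlying probability space, and give $\Z^d\times\Omega$ the product of counting measure and probability. Put $W_k=x+Z_1+\dots+Z_k$, where $x$ is the first coordinate. The $\sigma$-algebras
\[
 \mathcal F_k=\sigma(W_k,Z_{k+1},\dots,Z_J)
\]
decrease with $k$, and their atoms have finite measure. By translation invariance, $(W_k,Z_1,\dots,Z_J)$ has the same distribution as $(x,Z_1,\dots,Z_J)$. Hence the conditional expectation of $f(x)=f(W_k-Z_1-\dots-Z_k)$ given $\mathcal F_k$ is $f_k=(\nu_k*f)(W_k)$. Doob's inequality gives
\[
 \Bigl\|\max_k|f_k|\Bigr\|_{L^p(\Z^d\times\Omega)}\le p'\|f\|_p.
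\]
For fixed $x$, the mean of $f_k$ over $\Omega$ is $\tilde\nu_k*\nu_k*f(x)$. Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:real}
For $1<p<\infty$ we have $\|\cG_{*,0}f\|_p\le p'\|f\|_p$.
\end{lemma}

\begin{proof}
By continuity in $r$ and monotone convergence, it suffices to bound the maximum over finitely many parameters $r_1<\dots<r_J$. Let $\eta_{j,\ell}$, for $1\le j\le d$ and $\ell\ge1$, be independent and uniform on $[0,1]$. Set
\[
 N_{j,k}=\#\{\ell:\eta_{j,\ell}<\omega_\ell(r_k)\}.
\]
These numbers are nondecreasing in $k$, and they are almost surely finite by \eqref{eq:omega}. Let $\beta_j$ be the uniform probability measure on $\{0,e_j\}$, where $e_j$ is the $j$th basis vector, and consider the random measures
\[
 \nu_k=\beta_1^{*N_{1,k}}*\dots*\beta_d^{*N_{d,k}}.
\]
Since $|\widehat{\beta_j}(\xi)|^2=\cos^2(\pi\xi_j)$, independence and \eqref{eq:product} give
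\[
 \E|\widehat{\nu_k}(\xi)|^2=\prod_{j,\ell}\bigl(1-\omega_\ell(r_k)+\omega_\ell(r_k)\cos^2(\pi\xi_j)\bigr)=\widehat{g_{r_k}}(\xi).
\]
Thus $\cG_{r_k}f=\E[\tilde\nu_k*\nu_k*f]$. For almost every choice of the $\eta_{j,\ell}$, each $\nu_{k+1}$ is the convolution of $\nu_k$ with a finitely supported probability measure, so Lemma~\ref{lem:rota} applies. By Minkowski's inequality,
\[
 \Bigl\|\max_k|\cG_{r_k}f|\Bigr\|_p\le\E\Bigl\|\max_k|\tilde\nu_k*\nu_k*f|\Bigr\|_p\le p'\|f\|_p.\qedhere
\]
\end{proof}

\subsection{Gaussians at complex arguments: proof of Proposition~\ref{prop:gauss}}

Write $\Lambda(\xi)=\sum_{j=1}^d\sin^2(\pi\xi_j)$.

\begin{lemma}\label{lem:complex}
Let $z=re^{it}$ with $|t|\le2^{-8}\rho$, and let $U=\Lambda(\xi)r/\rho$. Then
\[
 |\widehat{g_z}(\xi)-\widehat{g_r}(\xi)|\le\min\{e^{U/4}-1,\,e^{-U/4}\}\lesssim\min\{U,U^{-1}\}.
\]
\end{lemma}

\begin{proof}
Let $m=2\ell-1$ and $w=z^m$. We claim that $|1+w|\ge1/2$. This is clear if $r^m\le1/2$. Otherwise $e^{-m\rho}\ge r^m>1/2$, so $|mt|\le m\rho<1$ and $\Re w>0$. Consequently, throughout the given range of $t$,
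\[
 |\partial_t\omega_\ell(re^{it})|=\frac{4m|w||1-w|}{|1+w|^3}\le64mr^m.
\]
Since $\sum_{m\ge1}mr^m=r/\rho^2$, this and \eqref{eq:omega} give
\[
 \sum_\ell|\omega_\ell(z)-\omega_\ell(r)|\le\frac{64|t|r}{\rho^2}\le\frac r{4\rho},
 \qquad
 \sum_\ell\omega_\ell(r)\ge\frac r{1-r^2}\ge\frac r{2\rho}.
\]
For $\alpha=(j,\ell)$ put
\[
 a_\alpha=\omega_\ell(r)\sin^2(\pi\xi_j)\in[0,1],\qquad
 b_\alpha=|\omega_\ell(z)-\omega_\ell(r)|\sin^2(\pi\xi_j).
\]
Then $\sum a_\alpha\ge U/2$ and $\sum b_\alpha\le U/4$. Expanding the product \eqref{eq:product} in the differences $\omega_\ell(z)-\omega_\ell(r)$, we obtain
\[
 |\widehat{g_z}(\xi)-\widehat{g_r}(\xi)|\le\prod_\alpha(1-a_\alpha+b_\alpha)-\prod_\alpha(1-a_\alpha).
\]
The right side increases when every $1-a_\alpha$ is replaced by $1$, so it is at most $\prod(1+b_\alpha)-1\le e^{U/4}-1$. It is also at most $\exp(\sum b_\alpha-\sum a_\alpha)\le e^{-U/4}$.
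\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We first show that
\begin{equation}\label{eq:l2}
 \|\cG_{*,\delta_0}f\|_2\lesssim\|f\|_2.
\end{equation}
Let $u=s+iv$ with $|v|\le2\delta_0$, and write $\gamma(u)=re^{it}$ with $|t|<\pi/2$. From $r^{-1}e^{-it}=1+e^{-u}$ we get
\[
 e^{-s}\cos v\le\rho/r\le e^{-s},\qquad |\sin t|=re^{-s}|\sin v|\le\rho|\tan v|.
\]
Hence $r/\rho\asymp e^s$ and $|t|\le2\rho|v|\le2^{-8}\rho$, so Lemma~\ref{lem:complex} applies to $z=\gamma(u)$. Define
\[
 Qf(x)=\Bigl(\int_{-2\delta_0}^{2\delta_0}\int_\R\bigl|\cG_{\gamma(s+iv)}f(x)-\cG_{|\gamma(s+iv)|}f(x)\bigr|^2\dd s\dd v\Bigr)^{1/2}.
\]
By Plancherel's theorem and the lemma,
\[
 \|Qf\|_2^2\lesssim\int_{\T^d}|\widehat f(\xi)|^2\int_\R\min\bigl\{e^s\Lambda(\xi),(e^s\Lambda(\xi))^{-1}\bigr\}^2\dd s\dd\xi=\|f\|_2^2.
\]
The function $u\mapsto\cG_{\gamma(u)}f(x)$ is holomorphic. Its value at a point with $|\Im u|\le\delta_0$ is therefore its mean over the disk of radius $\delta_0$ about that point. Adding and subtracting $\cG_{|\gamma(\cdot)|}f(x)$ in this mean and using the Cauchy--Schwarz inequality, we find
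\[
 \cG_{*,\delta_0}f(x)\le\cG_{*,0}f(x)+(\pi\delta_0^2)^{-1/2}Qf(x).
\]
Together with Lemma~\ref{lem:real}, this proves \eqref{eq:l2} and the case $p=2$.

Now let $1<p<2$. Put $q=(p+1)/2$ and define $\lambda\in(0,1)$ by $1/p=(1-\lambda)/q+\lambda/2$. Then
\[
 q'\le2p',\qquad \lambda\ge2\Bigl(\frac1q-\frac1p\Bigr)=\frac{p-1}{pq}\ge\frac{p-1}3.
\]
Take arbitrary real functions $s,v$ on $\Z^d$ with $|v|\le\lambda\delta_0$, and define linear operators
\[
 T_\zeta f(x)=\cG_{\gamma(s(x)+i\zeta v(x)/\lambda)}f(x),\qquad 0\le\Re\zeta\le1.
\]
The argument of $\gamma$ has imaginary part at most $\delta_0\Re\zeta$ in absolute value. So $|T_\zeta f|\le\cG_{*,\delta_0}f$ on the whole strip, and $|T_\zeta f|\le\cG_{*,0}f$ when $\Re\zeta=0$. In particular, for each $x$ the function $\zeta\mapsto T_\zeta f(x)$ is bounded and holomorphic on the closed strip. Moreover,
\[
 \|T_\zeta\|_{q\to q}\le q'\quad(\Re\zeta=0),\qquad \|T_\zeta\|_{2\to2}\le C\quad(\Re\zeta=1),
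\]
by Lemma~\ref{lem:real} and \eqref{eq:l2}. Stein's interpolation theorem for analytic families \cite{SteinInterp} yields
\[
 \|T_\lambda\|_{p\to p}\le(q')^{1-\lambda}C^\lambda\lesssim p',
\]
uniformly in $s$ and $v$. Since $T_\lambda f(x)=\cG_{\gamma(s(x)+iv(x))}f(x)$, for a given $f$ we can choose $s$ and $v$ so that $|T_\lambda f|\ge\frac12\cG_{*,\lambda\delta_0}f$ everywhere. As $\lambda\delta_0\ge\delta$, the proposition follows.
\end{proof}

\subsection{Choice of parameters and a lower bound for $|\cB_n|$}

Let $X$ be a random integer with $\PP(X=k)=r^{k^2}/\Theta(r)$. Let $Y=X^2$, and denote the mean and variance of $Y$ by $\mu$ and $\sigma^2$.

\begin{lemma}\label{lem:moments}
Uniformly in $0<r<1$,
\[
 \mu\asymp r/\rho,\qquad \sigma^2\asymp r/\rho^2,\qquad \E Y^3\asymp r/\rho^3.
\]
\end{lemma}

\begin{proof}
The quotients $\rho\mu/r$, $\rho^2\sigma^2/r$, and $\rho^3\E Y^3/r$ are positive and continuous on $(0,1)$. It suffices to check that they have finite positive limits at both ends. As $r\to0$, we have $\E Y^a=2r+O(r^2)$ for $a=1,2,3$, so all three tend to $2$. As $r\to1$, we have $\tau=-\log r\sim\rho$, and Riemann sums give
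\[
 \sqrt\tau\sum_{k\in\Z}(\tau k^2)^ae^{-\tau k^2}\longrightarrow\int_\R v^{2a}e^{-v^2}\dd v=\Gamma(a+\tfrac12),\qquad a=0,1,2,3.
\]
So $\rho^a\E Y^a\to\Gamma(a+\frac12)/\Gamma(\frac12)$, and the three limits are $1/2$, $1/2$, and $15/8$.
\end{proof}

For the rest of this section fix $d,n\ge1$. By Lemma~\ref{lem:moments} and continuity we may choose $r$ with $d\mu=n$. Set $V=d\sigma^2$ and $\kappa=\rho^2V$. The lemma gives $r/\rho\asymp n/d$, and hence
\begin{equation}\label{eq:param}
 r\asymp\frac n{n+d},\qquad \rho\asymp\frac d{n+d},\qquad \kappa\asymp dr\asymp\min\{n,d\},\qquad \E Y^3\asymp\frac{\sigma^2}\rho.
\end{equation}

\begin{lemma}\label{lem:count}
There is an absolute constant $n_0$ such that, if $d,n\ge n_0$, then
\[
 r^n|\cB_n|\gtrsim\kappa^{-1/2}\Theta(r)^d.
\]
\end{lemma}

\begin{proof}
Let $S$ be a sum of $d$ independent copies of $Y$. It has mean $n$ and variance $V$, and $\PP(S=m)=\Theta(r)^{-d}r^m|\cS_m|$. The Berry--Esseen theorem \cite[Section~XVI.5]{Feller} states that the distribution function of $(S-n)/\sqrt V$ differs from the standard normal one by at most $3\E|Y-\mu|^3/(\sigma^3\sqrt d)$. Since $\E|Y-\mu|^3\le\E Y^3+\mu^3\le2\E Y^3$, by \eqref{eq:param} this error is at most $A\kappa^{-1/2}$ with $A$ absolute.

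Put $L=10A+5$, and use \eqref{eq:param} to choose $n_0$ so that $\sqrt\kappa\ge L$. The standard normal density exceeds $1/5$ on $[-1,0]$, so
\[
 \PP(n-L/\rho<S\le n)=\PP\Bigl(-\frac L{\sqrt\kappa}<\frac{S-n}{\sqrt V}\le0\Bigr)\ge\frac{L/5-2A}{\sqrt\kappa}=\frac1{\sqrt\kappa}.
\]
It remains to show that
\begin{equation}\label{eq:window}
 \sum_{\substack{m\ge0\\ n-L/\rho<m\le n}}r^m|\cS_m|\lesssim r^n|\cB_n|.
\end{equation}

If $n>d/2$, then $r\gtrsim1$. Every $m$ in the sum satisfies $r^{m-n}\le r^{-L/\rho}\le e^{L/r}\lesssim1$, which gives \eqref{eq:window}.

If $n\le d/2$, then $\rho\gtrsim1$, so $n-m=O(1)$ in the sum. Let $0\le m<n$. A point of $\cS_m$ has at least $d-m$ zero coordinates, and changing one of them to $\pm1$ produces a point of $\cS_{m+1}$. Each point of $\cS_{m+1}$ arises in at most $m+1$ ways. Thus
\[
 |\cS_m|\le\frac{m+1}{2(d-m)}|\cS_{m+1}|\le\frac nd|\cS_{m+1}|\lesssim r|\cS_{m+1}|.
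\]
Applying this $O(1)$ times bounds each of the $O(1)$ terms in \eqref{eq:window} by a constant times $r^n|\cS_n|$.
\end{proof}

\subsection{Gaussian majorization of the ball: proof of Proposition~\ref{prop:dom}}

Let $n_0$ be as in Lemma~\ref{lem:count}, and let $Y'$ be an independent copy of $Y$. We have $\cos v\le1-v^2/2+|v|^3/6$ for real $v$, and $|Y-Y'|\le\max\{Y,Y'\}$. Therefore
\[
 \Bigl|\frac{\Theta(re^{it})}{\Theta(r)}\Bigr|^2=\E\cos\bigl(t(Y-Y')\bigr)\le1-\sigma^2t^2+\frac{|t|^3}3\E Y^3.
\]
By \eqref{eq:param}, there is an absolute $c_0\in(0,1/2]$ such that the right side is at most $1-\sigma^2t^2/2$ for $|t|\le c_0\rho$. Hence
\begin{equation}\label{eq:char}
 |\Theta(re^{it})|^d\le\Theta(r)^de^{-Vt^2/4},\qquad |t|\le c_0\rho.
\end{equation}

Put $h=c_0\delta\rho$. If $|t|\le h$, then $\cos t-r\ge\rho/2$, so $|\arg(e^{-it}-r)|\le2|t|/\rho\le\delta$. Solving $e^{-u}=(e^{-it}-r)/r$ shows that $re^{it}=\gamma(u)$ with $|\Im u|\le\delta$. Thus
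\begin{equation}\label{eq:lens}
 |\cG_{re^{it}}f|\le\cG_{*,\delta}f,\qquad |t|\le h.
\end{equation}

Now consider the function
\[
 K(v)=\int_{-1}^1(1-|t|)^2e^{itv}\dd t=\frac{4(v-\sin v)}{v^3},\qquad K(0)=\frac23.
\]
It is positive on $\R$, and $K(v)\asymp(1+v^2)^{-1}\gtrsim e^{-|v|}$. For $m\le n$ we have
\[
 r^{n-m}\le e^{-\rho(n-m)}\le e^{-h(n-m)}\lesssim K(h(m-n)).
\]
Since $K>0$, it follows that for every $y\in\Z^d$,
\[
 r^n\one_{\cB_n}(y)\lesssim r^{|y|^2}K\bigl(h(|y|^2-n)\bigr)
 =\frac1h\int_{-h}^h\Bigl(1-\frac{|t|}h\Bigr)^2e^{-int}(re^{it})^{|y|^2}\dd t.
\]
Multiply by $f(x-y)\ge0$ and sum over $y$. Using \eqref{eq:char} and \eqref{eq:lens}, we obtain
\[
 r^n|\cB_n|\,\cM_nf(x)\lesssim\frac1h\int_{-h}^h|\Theta(re^{it})|^d\,|\cG_{re^{it}}f(x)|\dd t
 \lesssim\frac{\Theta(r)^d}{h\sqrt V}\,\cG_{*,\delta}f(x).
\]
Finally, $h\sqrt V=c_0\delta\sqrt\kappa$, so Lemma~\ref{lem:count} gives $\cM_nf(x)\lesssim\delta^{-1}\cG_{*,\delta}f(x)$. This proves Proposition~\ref{prop:dom}, and with it Theorem~\ref{thm:ball}. \qed

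\section{Discrete Euclidean spheres}\label{sec:spheres}

We now prove Theorem~\ref{thm:sphere}. The case $p=\infty$ is trivial, so fix $1<p<\infty$. Let $k$ be the smallest integer with $k\ge5$ and $p>k/(k-2)$. The dimensions allowed in the theorem are exactly those with $d\ge k$.

We use two facts about the single dimension $k$. First, $\cA_*^k$ is bounded on $\ell^p(\Z^k)$ by \cite{MaSW}; this also disposes of $d=k$. Second,
\begin{equation}\label{eq:squares}
 |\cS_m^k|\asymp_k(m+1)^{k/2-1},\qquad m\ge0.
\end{equation}
For large $m$ this follows from Hardy's asymptotic formula for sums of $k\ge5$ squares, whose singular series lies between two positive constants; see \cite{Grosswald}. For the remaining $m$ it follows from Lagrange's four-square theorem.

Let $d>k$, and write $x=(x',x'')\in\Z^{d-k}\times\Z^k$. For $f\ge0$ put
\[
 F(x',x'')=\cA_*^k[f(x',\cdot)](x'').
\]
Slicing $\cS_n^d$ according to the value of $y'$ gives
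\[
 \sum_{y\in\cS_n^d}f(x-y)\le\sum_{y'\in\cB_n^{d-k}}|\cS_{n-|y'|^2}^k|\,F(x'-y',x''),
 \qquad
 |\cS_n^d|=\sum_{y'\in\cB_n^{d-k}}|\cS_{n-|y'|^2}^k|.
\]
By \eqref{eq:squares}, the weights in both sums are comparable, with constants depending only on $k$, to
\[
 w(y')=(n+1-|y'|^2)^{k/2-1}\one_{\cB_n^{d-k}}(y')=\sum_{m=0}^nc_m\one_{\cB_m^{d-k}}(y'),
\]
where $c_m=(n+1-m)^{k/2-1}-(n-m)^{k/2-1}>0$. An average with weight $w$ is thus a convex combination of averages over balls. Hence
\[
 \cA_n^df(x)\lesssim_k\frac{\sum_{y'}w(y')F(x'-y',x'')}{\sum_{y'}w(y')}\le\cM_*^{d-k}[F(\cdot,x'')](x').
\]
The right side does not depend on $n$. Applying Theorem~\ref{thm:ball} in $x'$ and then the bound for $\cA_*^k$ in $x''$, we conclude that
\[
 \|\cA_*^df\|_p\lesssim_k(p')^2\|F\|_p\lesssim_{k,p}\|f\|_p.
\]
Since $k$ is determined by $p$, Theorem~\ref{thm:sphere} follows. \qed

\end{document}
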